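\documentclass{amsart}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{itheorem}{Informal Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\acc}{acc}

\begin{document}

\title[Ensemble Samplers on Heavy-Tailed Targets]{Geometric Ergodicity of Affine Invariant Ensemble Samplers on Heavy-Tailed Targets, and its Failure without Convexity}
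\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine invariant ensemble samplers are run on all kinds of posteriors, but their known convergence rates require light tails. We prove that the Goodman--Weare stretch move has a spectral gap on every target proportional to $\varphi^{-(d+\nu)}$ with $\varphi$ convex and $\nu>0$. This class contains Cauchy and Student distributions, on which Gaussian random walk Metropolis and Langevin dynamics have no gap under any fixed preconditioner. The relaxation time is at most $(2d)^{O(1+1/\nu)}$ updates per walker, uniformly over the class and over the ensemble size $N\ge d+2$. Affine invariant ensemble Langevin dynamics inherits a gap. For regularly varying targets, the stretch move is geometrically ergodic exactly when the tail index is positive. With random relabeling of the walkers these results extend to $N=d+1$, which answers a question of Tan and Chen. Finally, we show that the obstruction to geometric ergodicity is non-convexity. The stretch move is not geometrically ergodic on the Rosenbrock density for any $N$. For a positive homogeneous polynomial potential and $d+2\le N\le 2d$, it is geometrically ergodic if and only if the potential is convex.
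\end{abstract}

\maketitle

\section{Introduction}
Let $\pi$ be a probability density on $\R^d$. An ensemble sampler moves $N$ walkers $x_1,\dots,x_N$, stored as the rows of $X\in\R^{N\times d}$, while preserving $\Pi=\pi^{\otimes N}$. The best known example is the \emph{stretch move} of Goodman and Weare \cite{GW}, the default move of the package \texttt{emcee} \cite{emcee}. One step picks an ordered pair $k\ne j$ uniformly at random, draws $z>0$ from a density $g$ with $g(1/z)=zg(z)$, and proposes
\begin{equation}\label{eq:stretch}
x_k'=x_j+z(x_k-x_j),\qquad\text{accepted with probability }\min\Big\{1,\;z^{d-1}\frac{\pi(x_k')}{\pi(x_k)}\Big\}.
\end{equation}
The usual choice is $g(z)=(2z)^{-1/2}$ on $[\frac12,2]$. For $\pi\propto e^{-f}$, a gradient-based relative is the \emph{affine invariant ensemble Langevin dynamics} \cite{GNR},
\begin{equation}\label{eq:aldi}
\mathrm{d}x_k=\Big[-C(X)\nabla f(x_k)+\frac{d+1}{N}(x_k-\bar x)\Big]\dd t+\sqrt{2C(X)}\dd W_k,
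\end{equation}
where $\bar x$ and $C(X)$ are the empirical mean and covariance. Both methods commute with invertible affine changes of coordinates.

Tan and Chen \cite{TC} proved that \eqref{eq:aldi} is geometrically ergodic when $N\ge d+2$ and $f$ has bounded Hessian and is strongly convex outside a ball. They named three open problems: geometric ergodicity of the Goodman--Weare moves, the dependence of rates on $N$ and $d$, and whether any discrete affine invariant scheme is geometrically ergodic with $N=d+1$.

Behind these lies the question of which targets the samplers are good for. Affine invariance is usually read as a promise that the ensemble does as well as the best fixed preconditioner. We show that this reading is wrong in both directions. The stretch move is geometrically ergodic on heavy-tailed targets, where no fixed preconditioner helps. It also fails to be geometrically ergodic on smooth light-tailed targets that random walk Metropolis handles.

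\subsection{Main results}
For a $\Pi$-reversible kernel $P$, let $\Gap(P)$ be one minus the norm of $P$ on the mean-zero functions in $L^2(\Pi)$. We call $P$ \emph{geometrically ergodic} if there are $\varrho<1$ and a function $R$ such that
\[
\|P^t(X,\cdot)-\Pi\|_{\rm TV}\le R(X)\varrho^t,\qquad R(X)<\infty\text{ for $\Pi$-almost every }X.
\]
This is the definition in \cite{RR}. Unlike the one in \cite{TC}, it allows a null set of exceptional starting points. The informal statements below refer to the usual $g$.

\begin{itheorem}
Let $\pi\propto\varphi^{-(d+\nu)}$ with $\varphi$ convex and $\nu>0$, and let $N\ge d+2$. The stretch move is geometrically ergodic, and its gap is at least $N^{-1}(2d)^{-O(1+1/\nu)}$, with no further dependence on $\pi$. The dynamics \eqref{eq:aldi} satisfies a Poincar\'e inequality with the same constant.
\end{itheorem}
Details are in Section \ref{ssec:gap}. No smoothness is assumed, and $\pi$ may be truncated to any convex set. On a Cauchy distribution with arbitrary location and scale matrix, for instance, the relaxation time per walker is polynomial in $d$. The condition on $\nu$ is sharp: for a regularly varying density of index $-(d+\nu)$, geometric ergodicity holds if and only if $\nu>0$.

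When $N=d+1$ the ensemble is a simplex, and stretch moves preserve its orientation. This turns out to be the only obstruction, and it is invisible to ensemble averages.

\begin{itheorem}
For the same targets and $N=d+1$, the stretch move followed by a random relabeling of the walkers is geometrically ergodic with invariant law $\Pi$, and obeys the same gap bound.
\end{itheorem}
Both statements are proved together in Sections \ref{ssec:near}--\ref{ssec:mainproof}. The next result shows that convexity is more than a technical hypothesis.

\begin{itheorem}
The stretch move is not geometrically ergodic on the Rosenbrock density, for any $N$. If $f$ is a homogeneous polynomial, positive away from the origin, and $d+2\le N\le2d$, then the stretch move on $e^{-f}$ is geometrically ergodic if and only if $f$ is convex.
\end{itheorem}
This is stated in Section \ref{sec:negative}, and the polynomial case is proved in Section \ref{ssec:polyproof}.

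\subsection{Related work}
The stretch move is related to adaptive direction sampling \cite{GRG}. Its behavior on high-dimensional Gaussians is studied in \cite{HGB,Chen}. For \eqref{eq:aldi}, ergodicity was proved in \cite{GNR}, and geometric ergodicity and a spectral gap in \cite{TC}, which is the closest earlier work. Affine invariant rates for the mean-field limit under a Poincar\'e or log-Sobolev inequality appear in \cite{TC2}. All of these hypotheses force exponential tails. We know of no earlier spectral gap for an affine invariant ensemble sampler on a heavy-tailed target.

On heavy tails, neither Gaussian random walk Metropolis \cite{JH} nor the Langevin diffusion \cite{RTL} is geometrically ergodic. Known remedies change variables \cite{JG,YLR,BM} or rescale the distance to a chosen center \cite{Kam}, so they require coordinates to be fixed in advance. Our mechanism resembles that of \cite{Kam}, with the center supplied by another walker. The targets we treat are Borell's convex measures \cite{Bor}. Weighted Poincar\'e inequalities for them are in \cite{BL}, and an isoperimetric inequality that we use is in \cite{CDV}.

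Several parts of our proof follow standard patterns. We bound conductance by combining isoperimetry with the overlap of transition laws, as in \cite{LS}, and phrase the overlap as a pointwise inequality in the style of \cite{Haj}. Path and odd-cycle arguments are as in \cite{DS}. Resampling one coordinate when the others are favorable is familiar from kinetically constrained models \cite{CMRT}. Our Proposition \ref{prop:escape} plays the role of the integrated Lyapunov inequality in the spectral gap appendix of \cite{TC}. We obtain it from three explicit mass-increasing maps instead of a drift condition.

\subsection{Notation}
We write $\Pi$ also for the density of $\Pi$. Put
\[
S_{kj}(t)=I+t\,e_k(e_j-e_k)^\top\in\R^{N\times N}.
\]
The proposal \eqref{eq:stretch} is $X^z=S_{kj}(1-z)X$, and $X\mapsto X^z$ has Jacobian $z^d$. Let $P_{kj}$ be the kernel with the pair $(k,j)$ fixed, and $P$ its average over pairs. These kernels are $\Pi$-reversible, and
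\begin{equation}\label{eq:form}
\cE(F)=\langle F,(I-P)F\rangle=\frac1{2N(N-1)}\sum_{k\ne j}\iint\big(F(X^z)-F(X)\big)^2\min\{\Pi(X),z^{d-1}\Pi(X^z)\}\,g(z)\dd z\dd X.
\end{equation}
When $N=d+1$, \emph{the stretch move} means $P$ followed by a uniformly random permutation of the walkers. This kernel is affine invariant and reversible. It acts as $P$ on symmetric functions and as zero on their orthogonal complement. Throughout, $\gamma\in(0,\frac12]$ is a number such that
\[
g\ge\gamma\quad\text{on }[1-\gamma,1].
\]
For the usual $g$ one can take $\gamma=\frac12$. For matrices, $\|A\|$ is the largest $\ell_1$ norm of a row.

Section \ref{sec:positive} states the results for heavy tails and Section \ref{sec:negative} the negative results. Section \ref{sec:proofs} contains the main proofs. The appendix lists the cited results and proves the auxiliary ones.

\section{Heavy tails: geometric ergodicity}\label{sec:positive}

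\subsection{A polynomial moment is necessary}
A Poincar\'e inequality for $\pi$ forces an exponential moment \cite{GM}. Stretch moves are multiplicative, and the same argument gives a much weaker restriction.

\begin{proposition}\label{prop:moment}
Suppose $g$ is supported in $[1/a,a]$ and the stretch move has a positive gap for some $N\ge d+1$. Then $\int|x|^s\dd\pi<\infty$ for some $s>0$.
\end{proposition}
\begin{proof}
One step changes $H(X)=\log(1+\max_k|x_k|)$ by at most $b=\log(2a)$. Let $A_u=\{H>u\}$, with $u$ so large that $\Pi(A_u)\le\frac12$. Then
\[
\tfrac12\Gap(P)\,\Pi(A_u)\le\cE(\one_{A_u})\le\Pi(A_u)-\Pi(A_{u+b}).
\]
Hence $H$ has an exponential tail.
\end{proof}

A heuristic suggests a converse. If $\pi$ decays like $|x|^{-d-\nu}$, the logarithm $u$ of the distance from an outlying walker to the rest has density of order $e^{-\nu u}$, and the stretch move is a random walk in $u$. The difficulty is that the rest of the ensemble may itself be collapsed, far away, or spread over many scales. In the last case, the inner walkers reject nearly all moves that use an outer partner.

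\subsection{A spectral gap for convex measures}\label{ssec:gap}
\begin{assumption}[Convex measure]\label{ass}
There are $\nu\in(0,1]$ and a lower semicontinuous convex function $\varphi:\R^d\to(0,\infty]$ such that $\pi\propto\varphi^{-(d+\nu)}$.
\end{assumption}
Since $\varphi^s$ is convex for $s\ge1$, the class grows as $\nu$ decreases, so requiring $\nu\le1$ loses nothing. A Student distribution with $\nu$ degrees of freedom has $\varphi=(1+x^\top\Sigma^{-1}x/\nu)^{1/2}$. Log-concave densities satisfy the assumption with $\nu=1$. Restriction to a closed convex set of positive mass preserves it.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that, under Assumption \ref{ass} and for every $N\ge d+1$, the stretch move satisfies
\begin{equation}\label{eq:main}
\Gap(P)\ge\frac1N\Big(\frac{\gamma}{2d}\Big)^{C_0/\nu}.
\end{equation}
\end{theorem}
The proof occupies Sections \ref{ssec:near}--\ref{ssec:mainproof}. It follows that every square-integrable observable has integrated autocorrelation time at most $2/\Gap(P)$. If the walkers start independently from a density at most $M\pi$, the total variation distance to $\Pi$ after $t$ steps is at most $M^{N/2}(1-\Gap(P))^t$.

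\begin{corollary}\label{cor:geo}
Let $\pi$ satisfy Assumption \ref{ass}, and let $\tilde\pi$ be a density with $\kappa^{-1}\pi\le\tilde\pi\le\kappa\pi$. For every $N\ge d+1$, the stretch move on $\tilde\pi$ is geometrically ergodic. Its gap is at least $\kappa^{-2(d+2)}$ times the right side of \eqref{eq:main}.
\end{corollary}
This covers multimodal targets such as finite mixtures of Student distributions. It covers $\exp(-|x|^\beta)$ for every $\beta>0$, because $\exp(\max(|x|,r_0)^\beta/(d+1))$ is convex for large $r_0$.

It also covers the potentials of \cite{TC}. Suppose $\nabla^2f\succeq-L_0I$ on the ball of radius $R_0$ and $\nabla^2f\succeq\mu I$ outside it. Let $\chi'(s)=L_0s$ up to $R_0$, and let $\chi'$ then decrease with slope $-\mu$ until it vanishes. Then $\chi$ is bounded and $f+\chi(|x|)$ is convex.

\begin{corollary}\label{cor:rv}
Suppose $\pi(x)$ is within constant factors of $h(1+|x|)$, where $h$ is positive, continuous and regularly varying with index $-(d+\nu)$, $\nu\ge0$. Let $g$ have bounded support and let $N\ge d+1$. Then the stretch move is geometrically ergodic if and only if $\nu>0$.
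\end{corollary}

The Dirichlet form of the diffusion \eqref{eq:aldi} is the integral on the right side below.

\begin{corollary}\label{cor:aldi}
Under Assumption \ref{ass} and for $N\ge d+2$, every bounded $C^1$ function $F$ satisfies
\[
\Var_\Pi(F)\le N(4d)^{C_0/\nu}\int\sum_{k=1}^N\nabla_kF^\top C(X)\nabla_kF\dd\Pi .
\]
\end{corollary}
The three corollaries are proved in Appendix \ref{app:cor}.

\begin{remark}\label{rem:sweep}
The original algorithm \cite{GW} updates walkers $1,\dots,N$ in order, each with a random partner. For $N\ge d+2$, the squared norm of one such sweep on mean-zero functions is at most $1-\gamma^2\Gap(P)/(480N)$; see Appendix \ref{app:sweep}.
\end{remark}

\section{Light tails: failure without convexity}\label{sec:negative}
A geometrically ergodic reversible chain has a positive gap (Appendix \ref{app:cited}). To rule out geometric ergodicity, it therefore suffices to find sets $S$ with $0<\Pi(S)\le\frac12$ from which the stationary escape probability $\cE(\one_S)/\Pi(S)$ is arbitrarily small. This is the strategy of \cite{RTB}.

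\subsection{Counterexample: the Rosenbrock density}
The first test problem in \cite{GW} is $\pi\propto e^{-f}$ on $\R^2$ with
\[
f(u,v)=\big(100(v-u^2)^2+(1-u)^2\big)/20 .
\]

\begin{proposition}\label{prop:rosen}
On this target, the stretch move is not geometrically ergodic for any $N$ and $g$.
\end{proposition}
\begin{proof}
Place walker $k$ at $(kR,k^2R^2)$, where $f=O(R^2)$. The proposal with partner $j$ has $v-u^2=R^2z(1-z)(k-j)^2$, so $f\ge5R^4z^2(1-z)^2$ there. By dominated convergence, the probability of accepting a move tends to $0$ as $R\to\infty$. This probability is continuous in $X$. Take for $S$ a small ball around the configuration, together with its permutations.
\end{proof}

\subsection{Polynomial potentials}
Random walk Metropolis is geometrically ergodic on $e^{-f}$ whenever $f$ is a polynomial whose leading form is positive away from the origin \cite{RTB,JH}. The stretch move needs more.

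\begin{theorem}\label{thm:poly}
Let $f$ be a polynomial of degree $p$ whose leading form $f_p$ is positive away from the origin but not convex. If $d+2\le N\le2d$, the stretch move on $e^{-f}$ is not geometrically ergodic.

Consequently, for homogeneous $f$ that is positive away from the origin, and $N$ in this range, geometric ergodicity is equivalent to convexity of $f$.
\end{theorem}
The converse implication in the last sentence is Corollary \ref{cor:geo}. The rest is proved in Section \ref{ssec:polyproof}. The trap consists of two distant groups of at most $d$ walkers. Each group is confined to its own affine hull, and moves between groups are rejected.

\begin{remark}
Adding walkers need not help. The quartic $f(u,v,w)=(u^2+v^2-w^2)^2+w^4$ attains its minimum over the plane $w=1$ on a whole circle. For this potential the proof applies to every $N\ge5$.
\end{remark}

\section{Proofs}\label{sec:proofs}
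Until Section \ref{ssec:polyproof} we work under Assumption \ref{ass}. The sets $K_s=\{\varphi\le s\}$ are closed, convex and of finite volume, and they have interior for large $s$. They are therefore compact. After translating and multiplying $\varphi$ by a constant,
\[
\varphi(0)=\min\varphi=1,\qquad\pi=\pi(0)\varphi^{-\alpha},\qquad\alpha=d+\nu .
\]
Convexity gives $s^{-1}K_s\subset K_2$ for $s\ge1$, so $K_2$ has interior. Put $n=d+1$ and $m=n(n-1)$, so that $\alpha\le n$. We fix the parameters
\begin{gather*}
\theta=\frac1{12n^3},\quad\varepsilon=\frac\theta{5n^2},\quad\lambda_*=\varepsilon^{1/\nu},\quad\rho=\frac{3n}{\lambda_*^4},\quad L=\frac{4n^2\rho}{\lambda_*},\quad B=1+\frac{8n^2}\varepsilon,\\
D=2nLB,\quad\tau=\frac\gamma{32m^3L},\quad\delta=\frac\tau{8m},\quad\eta=\frac\theta{16nD},\quad r=\frac{\delta\eta}{3\sqrt n\,D}.
\end{gather*}
Call a quantity \emph{moderate} if it is at most $(2d/\gamma)^{c/\nu}$ for an absolute constant $c$. All these parameters and their reciprocals are moderate. The letter $Q$ denotes a moderate quantity that may change from line to line.

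For a bounded Borel function $F$ of an ensemble of any size, define
\[
\cI(F)=\sum_{k\ne j}\int\!\!\int_0^\gamma\big|F(S_{kj}(t)X)-F(X)\big|\min\big\{\Pi(X),(1-t)^{d-1}\Pi(S_{kj}(t)X)\big\}\dd t\dd X .
\]
By \eqref{eq:form}, every Borel set $S$ satisfies
\begin{equation}\label{eq:EI}
\cE(\one_S)\ge\frac{\gamma}{2N(N-1)}\,\cI(\one_S).
\end{equation}

In Sections \ref{ssec:near}--\ref{ssec:one}, ensembles have exactly $n$ walkers. Such an ensemble is a \emph{simplex} if its walkers are affinely independent, which holds almost everywhere. We write $\beta(c,X)\in\R^n$ for the barycentric coordinates of a point $c$ in a simplex $X$, and $b(c,X)=|\beta(c,X)|_1$.

\subsection{Comparing nearby simplices}\label{ssec:near}
Say that $X'$ is \emph{close} to $X$ if $X'=AX$, where $A$ has unit row sums and $\|A-I\|\le\delta$. We compare close ensembles by contracting both to a common one. Contractions may lower the density, which we account for with the weight
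\[
\Pi_-(X)=\prod_{k=1}^n\pi(0)\Big(\varphi(x_k)+m\tau\max_j\varphi(x_j)\Big)^{-\alpha}\le\Pi(X).
\]
Since $m\tau L\le1/(4n^2)$ and $\alpha n\le n^2$, we have the implication
\begin{equation}\label{eq:weight}
\left.\begin{aligned}&\max_k\varphi(x_k)\le L\min_k\varphi(x_k)\\&\varphi(x_k')\le\kappa\varphi(x_k)\ \text{ for all }k\end{aligned}\right\}\quad\Longrightarrow\quad\Pi(X)\le e^{1/4}\kappa^{\alpha n}\,\Pi_-(X').
\end{equation}

\begin{lemma}\label{lem:near}
For every bounded Borel $F$ there is a Borel function $G\ge0$ such that
\begin{gather}
|F(X')-F(X)|\le4\big(G(X)+G(X')\big)\quad\text{whenever $X'$ is close to $X$},\label{eq:pointwise}\\
\int G\,\Pi_-\dd X\le\frac2\tau\,\cI(F).\label{eq:Gint}
\end{gather}
\end{lemma}
\begin{proof}
Number the ordered pairs $i=1,\dots,m$ and write $S_i(t)=I+tE_i$, so $\|E_i\|=2$. For $t\in[0,\tau]^m$ put $M_0=I$, $M_i=S_i(t_i)M_{i-1}$ and $M(t)=M_m$. Any product of consecutive factors is a stochastic matrix within $2m\tau$ of $I$. Define
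\[
G(X)=\tau^{-m}\int_{[0,\tau]^m}|F(M(t)X)-F(X)|\dd t .
\]

\textbf{Integral bound.} Each row of $M_i$ has off-diagonal mass at most $m\tau$. Convexity of $\varphi$ therefore gives $\Pi(M_iX)\ge\Pi_-(X)$ for all $i$. Split $F(M(t)X)-F(X)$ into $m$ increments, and substitute $Y=M_{i-1}X$ in the $i$th one. The Jacobian is at least $(1-\tau)^{md}$, and $\Pi_-(X)\le\min\{\Pi(Y),\Pi(S_i(t_i)Y)\}$. Since $(1-\tau)^{md+d}\ge\frac12$ and $\tau\le\gamma$, this proves \eqref{eq:Gint}.

\textbf{Pointwise bound.} For $w\in\R^m$, let $M^w=I+\sum_iw_iE_i$. This is the unique matrix with unit row sums and off-diagonal entries $w$. Let $X'=AX$, and define $\Psi(t)\in\R^m$ by $M(t)A=M^{\Psi(t)}$. From
\[
M(t)A-M^t=\sum_it_iE_i(M_{i-1}-I)+M(t)(A-I)
\]
we obtain $|\Psi(t)-t|_\infty\le4m^2\tau^2+\delta\le\tau/(4m)$. Likewise,
\[
\partial_i(M(t)A)=S_m(t_m)\cdots S_{i+1}(t_{i+1})E_iM_{i-1}A
\]
is within $8m\tau+2\delta\le10m\tau$ of $E_i$. Hadamard's inequality gives $|\det\nabla\Psi|\le(1+10m^2\tau)^m\le2$.

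Let $\mathcal W=[\frac\tau{4m},\tau-\frac\tau{4m}]^m$, which has volume at least $\tau^m/2$. For $w\in\mathcal W$, the map $t\mapsto w+t-\Psi(t)$ sends $[0,\tau]^m$ into itself, so it has a fixed point by Brouwer's theorem. Thus the image of $\Psi$ contains $\mathcal W$, and the area formula gives
\[
\frac1{|\mathcal W|}\int_{\mathcal W}|F(M^wX)-F(X')|\dd w\le\frac4{\tau^m}\int_{[0,\tau]^m}|F(M(t)X')-F(X')|\dd t=4G(X').
\]
The case $A=I$ gives the same bound with $X$ in place of $X'$. Adding the two proves \eqref{eq:pointwise}.
\end{proof}

\subsection{Escape from bad simplices}\label{ssec:escape}
Let $c_0=0$, and let $c_1,\dots,c_n$ be the vertices of a simplex of maximal volume in $K_2$. The set of \emph{good} simplices is
\[
\cG=\Big\{X:\ \max_k\varphi(x_k)\le L,\ \ \max_{0\le i\le n}b(c_i,X)\le B\Big\}.
\]

\begin{proposition}\label{prop:escape}
For every bounded Borel $F\ge0$,
\[
\int_{\cG^c}F\dd\Pi\le Q\,\cI(F)+\theta\int F\dd\Pi .
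\]
In particular, taking $F=1$ gives $\pi(K_L^c)\le\theta$.
\end{proposition}
\begin{proof}
Call $X$ \emph{balanced} if $\max_k\varphi(x_k)\le\rho\min_k\varphi(x_k)$. Up to a $\Pi$-null set, $\cG^c$ is covered by the following $n^2+2$ sets of simplices of positive density:
\begin{align*}
U_{kj}&=\{\varphi(x_k)>\rho\varphi(x_j)\},&&k\ne j,\\
V_i&=\{\text{balanced},\ b(c_i,X)>B\},&&0\le i\le n,\\
V_\infty&=\{\text{balanced},\ b(0,X)\le B,\ \textstyle\max_k\varphi(x_k)>L\}.
\end{align*}
Since $3(n^2+2)\varepsilon\le\theta$, it suffices to show that each such set $\mathcal A$ satisfies
\begin{equation}\label{eq:class}
\int_{\mathcal A}F\dd\Pi\le Q\,\cI(F)+3\varepsilon\int F\dd\Pi .
\end{equation}

\textbf{An outlying walker: $U_{kj}$.} Let $X^\lambda=S_{kj}(1-\lambda)X$. For $X\in U_{kj}$ and $n/\rho\le\lambda\le1$, the moved walker has
\[
\varphi\big(x_j+\lambda(x_k-x_j)\big)\le\lambda\varphi(x_k)+\varphi(x_j)\le\lambda(1+1/n)\varphi(x_k).
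\]
Hence
\begin{equation}\label{eq:ray}
\Pi(X)\le e\lambda^{d+\nu}\,\Pi(X^\lambda).
\end{equation}
Let $q=\lceil(2/\gamma)\log(1/\lambda_*)\rceil$. Take $t_1,\dots,t_q$ independent and uniform on $[\gamma/2,\gamma]$, and put $\lambda_i=\prod_{l\le i}(1-t_l)$. Then $n/\rho\le\lambda_*^4/e\le\lambda_q\le\lambda_*$. We integrate
\[
F(X)\le F(X^{\lambda_q})+\sum_{i=1}^q|F(X^{\lambda_i})-F(X^{\lambda_{i-1}})|
\]
over $U_{kj}$ and average over the $t_i$.

The Jacobian of $X\mapsto X^\lambda$ is $\lambda^d$. By \eqref{eq:ray}, the first term contributes at most $e\lambda_*^\nu\int F\dd\Pi=e\varepsilon\int F\dd\Pi$. In the $i$th summand, substitute $Y=X^{\lambda_{i-1}}$. Using \eqref{eq:ray} at both $\lambda_{i-1}$ and $\lambda_i$,
\[
\Pi(X)\dd X\le e\min\big\{\Pi(Y),(1-t_i)^{d-1}\Pi(S_{kj}(t_i)Y)\big\}\dd Y .
\]
Each summand thus contributes at most $(2e/\gamma)\cI(F)$, which proves \eqref{eq:class}.

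\textbf{A path criterion.} For each remaining set $\mathcal A$ we construct maps $T_0=\mathrm{id},T_1,\dots,T_q$ on $\mathcal A$, with $q$ moderate, such that:
\begin{enumerate}
\item $T_lX$ is close to $T_{l-1}X$;
\item the image of $\one_{\mathcal A}\Pi$ under each $T_l$ has density at most $3\Pi_-$;
\item its image under $T_q$ has density at most $3\varepsilon\Pi$.
\end{enumerate}
By \eqref{eq:pointwise}, we then have $F(X)\le F(T_qX)+8\sum_{l=0}^qG(T_lX)$. Integrating and using \eqref{eq:Gint} gives \eqref{eq:class}.

\textbf{A collapsed ensemble: $V_i$.} Write $c=c_i$, $\beta=\beta(c,X)$ and $b=b(c,X)>B$. Discard the null set where some $\beta_k$ vanishes. Put
\[
J=\{k:\beta_k>0\},\qquad\beta_+=\sum_{k\in J}\beta_k,\qquad\beta_-=\sum_{k\notin J}|\beta_k|,
\]
and
\[
w(X)=\log\frac{\beta_+}{\beta_-}=\log\frac{b+1}{b-1}\le\frac2{b-1}.
\]
For $s\ge0$, let $\Phi_s$ replace $x_k$ by $c+e^{-s}(x_k-c)$ for $k\in J$ and fix the other walkers.

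The vectors $x_k-c$ span $\R^d$, and their only linear relation, up to scale, is $\sum_k\beta_k(x_k-c)=0$. After applying $\Phi_s$, the coefficients of this relation indexed by $J$ are multiplied by $e^s$. The coefficients then sum to $e^s\beta_+-\beta_->0$. Therefore $\Phi_sX$ is a simplex with the same set $J$, and
\[
w(\Phi_sX)=w(X)+s,\qquad b(c,\Phi_sX)\le b .
\]

For $1\le\lambda\le1/\varepsilon$ define
\[
T^\lambda X=\Phi_{s(X)}X,\qquad s(X)=(\lambda-1)w(X)\le\frac1{4n^2}.
\]
This map preserves $J$ and multiplies $w$ by $\lambda$, so it is injective. If $v$ is the vector field generating $\Phi_s$, then $\nabla T^\lambda=\nabla\Phi_s\,(I+v\nabla s^\top)$ and $v\cdot\nabla s=\lambda-1$. Consequently
\[
\det\nabla T^\lambda=\lambda e^{-sd|J|}\ge e^{-1/4}\lambda .
\]
Since $\varphi(c)\le2\le2\varphi(x_k)$, the map multiplies each $\varphi(x_k)$ by at most $1+s$. As $\rho\le L$, \eqref{eq:weight} gives $\Pi(X)\le e^{1/2}\Pi_-(T^\lambda X)$. The image of $\one_{V_i}\Pi$ under $T^\lambda$ therefore has density at most $3\Pi_-/\lambda$.

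In passing from $T^\lambda X$ to $T^{\lambda+h}X$, each walker moves at most a fraction $hw(X)$ of the way to $c$. Thus $T^{\lambda+h}X=A\,T^\lambda X$, where $A$ has unit row sums and
\[
\|A-I\|\le hw(X)(1+b)\le4h .
\]
Dividing $[1,1/\varepsilon]$ into $q=\lceil4/(\varepsilon\delta)\rceil$ equal steps gives (1)--(3).

\textbf{A distant ensemble: $V_\infty$.} Here $\varphi(x_k)>L/\rho=4n^2/\lambda_*$ for every $k$. For $\lambda_*\le\lambda\le1$,
\[
\varphi(\lambda x_k)\le\lambda\varphi(x_k)+1\le\lambda\Big(1+\frac1{4n^2}\Big)\varphi(x_k).
\]
The map $X\mapsto\lambda X$ has Jacobian $\lambda^{dn}$. By \eqref{eq:weight}, the image of $\one_{V_\infty}\Pi$ has density at most $e^{1/2}\lambda^{\nu n}\Pi_-$. Moreover $b(0,\lambda X)=b(0,X)\le B$, so $e^{-h}\lambda X$ is close to $\lambda X$ when $h(1+B)\le\delta$. The maps $T_lX=\lambda_*^{l/q}X$ with $q=\lceil(1+B)\log(1/\lambda_*)/\delta\rceil$ satisfy (1)--(3).
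\end{proof}

\subsection{Moving one walker}\label{ssec:one}
\begin{lemma}\label{lem:one}
Let $Y\in\cG$, and write $\beta(x)=\beta(x,Y)$.
\begin{enumerate}
\item[(a)] Every $x\in K_L$ has $|\beta(x)|_1\le D$.
\item[(b)] Let $x\in K_L$, $|\beta_l(x)|\ge\eta$ and $|\beta(x')-\beta(x)|_2\le r$. Let $Y_x$ and $Y_{x'}$ be obtained from $Y$ by replacing $y_l$ with $x$ and with $x'$. Then $Y_{x'}$ is close to $Y_x$.
\item[(c)] Let $\Omega\subset K_L$ be closed and convex, and let $u:\Omega\to\{0,1\}$ and $\Gamma\ge0$ be Borel. Suppose $|u(x)-u(x')|\le\Gamma(x)+\Gamma(x')$ for all $x,x'\in\Omega$ with $|\beta(x)-\beta(x')|_2\le r$. Then
\[
\iint_{\Omega\times\Omega}|u(x)-u(x')|\dd\pi\dd\pi\le\frac{12D}r\int_\Omega\Gamma\dd\pi .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By maximality of the volume, the barycentric coordinates of $x/L\in K_2$ with respect to $c_1,\dots,c_n$ lie in $[-1,1]$. Hence $b(x/L,Y)\le nB$. Now use $\beta(x)=L\beta(x/L)-(L-1)\beta(0)$.

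(b) Write $x'-x=\sum_iv_iy_i$ with $v=\beta(x')-\beta(x)$. Substitute
\[
y_l=\frac1{\beta_l(x)}\Big(x-\sum_{i\ne l}\beta_i(x)y_i\Big).
\]
This expresses $x'-x$ in terms of the walkers of $Y_x$. The coefficients sum to zero, and their $\ell_1$ norm is at most $|v|_1(1+(1+D)/\eta)\le3\sqrt n\,Dr/\eta=\delta$.

(c) The distance $|\beta(x)-\beta(x')|_2$ is Euclidean in suitable coordinates, and $\Omega$ has diameter at most $2D$ in it. Partition $\Omega$ into
\[
\Omega_0=\{u=0,\ \Gamma<\tfrac12\},\qquad\Omega_1=\{u=1,\ \Gamma<\tfrac12\},\qquad\Omega_2=\{\Gamma\ge\tfrac12\}.
\]
The first two sets are at distance at least $r$. The isoperimetric inequality \eqref{eq:iso} gives
\[
\min_{i=0,1}\pi(\Omega\cap\{u=i\})\le\Big(1+\frac{2D}r\Big)\pi(\Omega_2)\le\frac{6D}r\int_\Omega\Gamma\dd\pi .
\]
The double integral is at most twice this minimum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:mainproof}
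First let $N\in\{d+1,d+2\}$. Let $F=\one_S$ with $\Pi(S)\le\frac12$, where $S$ is symmetric if $N=d+1$. We will show that
\begin{equation}\label{eq:goal}
2\Var_\Pi(F)\le n^3\big(Q\,\cI(F)+6\theta\,\Pi(S)\big).
\end{equation}
Let $X^{(k)}$ be $X$ with walker $k$ independently resampled from $\pi$. The Efron--Stein inequality gives
\begin{equation}\label{eq:ES}
2\Var_\Pi(F)\le\sum_{k=1}^N\E|F(X)-F(X^{(k)})| .
\end{equation}

\subsubsection{The case $N=d+2$}
Let $X_{-l}$ be the ensemble with walker $l$ deleted. Freeze $x_l$, apply Lemma \ref{lem:near} and Proposition \ref{prop:escape} to $X_{-l}$, and integrate over $x_l\sim\pi$. This yields functions $G_l(X)$ and the bounds
\begin{equation}\label{eq:frozen}
\int G_l(X)\Pi_-(X_{-l})\pi(x_l)\dd X\le\frac2\tau\cI(F),\qquad\E[F;\,X_{-l}\notin\cG]\le Q\,\cI(F)+\theta\,\Pi(S).
\end{equation}

Fix $k$ and $Y=X_{-k}$, and let $u(x)$ be the value of $F$ when $x_k=x$. Suppose first that $Y\in\cG$. Every $x\in K_L$ has a barycentric coordinate of size at least $1/n\ge\eta$. By Lemma \ref{lem:one}(b) and \eqref{eq:pointwise}, part (c) of that lemma applies with $\Omega=K_L$ and $\Gamma=4\sum_{l\ne k}G_l$. Outside $K_L\times K_L$ we use $|u(x)-u(x')|\le u(x)+u(x')$ and $\pi(K_L^c)\le\theta$. Altogether,
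\[
\iint|u(x)-u(x')|\dd\pi\dd\pi\le Q\int_{K_L}\Gamma\dd\pi+2\int_{K_L^c}u\dd\pi+2\theta\int u\dd\pi .
\]
If $Y\notin\cG$, we bound the left side by $2\int u\dd\pi$.

Now integrate over $Y$. When all walkers lie in $K_L$, \eqref{eq:weight} gives $\Pi(X_{-l})\le2\Pi_-(X_{-l})$. Also, $x_k\notin K_L$ implies $X_{-l}\notin\cG$ for any fixed $l\ne k$. By \eqref{eq:frozen},
\[
\E|F(X)-F(X^{(k)})|\le Q\,\cI(F)+6\theta\,\Pi(S).
\]
Since $N\le n^3$, \eqref{eq:goal} follows.

\subsubsection{The case $N=d+1$}
A walker can no longer cross the hyperplane spanned by the others. We get around this with a Radon partition. Draw $x_0,\dots,x_n$ independently from $\pi$, and let $F_i$ be the value of the symmetric function $F$ at the points other than $x_i$. Almost surely there is a relation
\[
\sum_i\omega_ix_i=0,\qquad\sum_i\omega_i=0,
\]
unique up to scale, with all $\omega_i\ne0$. Both signs occur. So either $\omega_0\omega_1<0$, or some third coefficient has the sign opposite to both. In either case,
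\[
|F_0-F_1|\le\sum_{i<j}|F_i-F_j|\,\one\{\omega_i\omega_j<0\}.
\]
By \eqref{eq:ES} and exchangeability,
\begin{equation}\label{eq:radon}
2\Var_\Pi(F)\le n\,\E|F_0-F_1|\le n^3\,\E\big[|F_0-F_1|;\ \omega_0\omega_1<0\big].
\end{equation}

Fix $W=(x_2,\dots,x_n)$ and put $u(x)=F(x,W)$. Let $\ell$ be an affine function vanishing on $W$, normalized so that $\max_{K_L}|\ell|=\ell(y)=1$ for some $y\in K_L$. Since $\omega_0\ell(x_0)+\omega_1\ell(x_1)=0$, the event in \eqref{eq:radon} is $\ell(x_0)\ell(x_1)>0$. Define
\[
\Omega^\pm=K_L\cap\{\pm\ell\ge\eta\}.
\]

We claim that $\pi(\Omega^+\cup\Omega^-)\ge1-2\theta$. For $0\le s\le1/(4nL)$, the map $x\mapsto(1-s)x+sy$ sends the slab $\{|\ell|<\eta\}$ into $\{|\ell-s|<\eta\}$. It multiplies $\varphi$ by at most $1+sL$. Therefore
\[
\pi(|\ell-s|<\eta)\ge(1-s)^d(1+sL)^{-\alpha}\,\pi(|\ell|<\eta)\ge\tfrac12\pi(|\ell|<\eta).
\]
The values $s=0,2\eta,4\eta,\dots$ give at least $1/(8nL\eta)$ disjoint slabs. Hence $\pi(|\ell|<\eta)\le16nL\eta\le\theta$, and the claim follows from $\pi(K_L^c)\le\theta$.

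If $(x,W)\in\cG$, the barycentric coordinate of $y$ attached to the vertex $x$ is $1/\ell(x)$. Lemma \ref{lem:one}(a) gives $|\ell(x)|\ge1/D\ge\eta$, so $x\in\Omega^+\cup\Omega^-$.

Suppose some $Y=(x_*,W)$ is good. For $x\in\Omega^\pm$, the coordinate attached to $x_*$ is $\ell(x)/\ell(x_*)$, which has size at least $\eta$. Thus Lemma \ref{lem:one}(b) and (c) apply on each of $\Omega^+$ and $\Omega^-$, with $\Gamma=4G(\cdot,W)$. Treating the remaining pairs as before,
\[
\iint_{\ell(x)\ell(x')>0}|u(x)-u(x')|\dd\pi\dd\pi\le Q\,\one\{W\subset K_L\}\int_{K_L}G(x,W)\dd\pi+2\int_{(x,W)\notin\cG}u\dd\pi+4\theta\int u\dd\pi .
\]
If no good $(x_*,W)$ exists, the middle term alone bounds the left side. Integrate over $W$ and use \eqref{eq:weight}, \eqref{eq:Gint} and Proposition \ref{prop:escape}. The result is at most $Q\,\cI(F)+6\theta\,\Pi(S)$. With \eqref{eq:radon}, this proves \eqref{eq:goal}.

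\subsubsection{From conductance to the gap for all $N$}\label{sssec:allN}
We have $\Pi(S)\le2\Var_\Pi(F)$ and $6n^3\theta=\frac12$. Hence \eqref{eq:goal} and \eqref{eq:EI} give $\Pi(S)\le Q\,\cE(\one_S)$. By Cheeger's inequality,
\begin{equation}\label{eq:poincare}
\Var_\Pi(F)\le Q\,\cE(F)
\end{equation}
for all $F\in L^2(\Pi)$ if $N=d+2$, and for all symmetric $F$ if $N=d+1$. In the second case we apply the inequality to the chain of unordered ensembles.

For $N>d+2$, let $\mathcal J$ be a uniformly random set of $d+2$ walkers. A uniform pair in $\mathcal J$ is a uniform pair in the ensemble. Applying \eqref{eq:poincare} conditionally on the walkers outside $\mathcal J$ gives
\[
Q\,\cE(F)\ge\E\Var\big(F\mid\mathcal J,(x_l)_{l\notin\mathcal J}\big)\ge\frac{d+2}N\Var_\Pi(F).
\]
For the last step, use the orthogonal Hoeffding decomposition $F=\sum_TF_T$. The component $F_T$ contributes $\|F_T\|^2$ whenever $T$ meets $\mathcal J$. For nonempty $T$ this has probability at least $(d+2)/N$.

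This bounds the top of the spectrum. Lemma \ref{lem:bottom} in the appendix gives $I+P\succeq\gamma^2/48$, which bounds the bottom and completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:poly}}\label{ssec:polyproof}
\textbf{A doubly tangent hyperplane.} The set $K=\{f_p\le1\}$ is compact and star-shaped. It is not convex, because $f_p$ is the $p$th power of its gauge. By star-shapedness, some boundary point of its convex hull lies outside $K$. Let $H$ be a hyperplane supporting the hull at that point. Then $Z=K\cap H$ has at least two points, and $f_p\ge1$ on $H$ with equality exactly on $Z$. On a line through two points of $Z$, the polynomial $f_p-1$ is therefore positive except at finitely many points.

If $Z$ has at least $N$ points, split the walkers into $N$ groups of size one. Otherwise $Z$ is finite, and we split them into two groups of sizes at most $d$. Only this second case uses $N\le2d$. Assign distinct points $y_i\in Z$ to the groups. For a group of size $s_i$, choose an affine subspace $H_i\subset H$ of dimension $s_i-1$ through $y_i$. Choose a closed ball $\mathcal B_i$ centered at $y_i$, not containing $0$, such that $y_i$ is the only minimizer of $f_p$ on $H_i\cap\mathcal B_i$.

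\textbf{The trap.} Fix a metric on each affine Grassmannian. Let $S_R$ consist of the ensembles such that, for every group $i$:
\begin{itemize}
\item its rescaled walkers $x_k/R$ lie in $\mathcal B_i$;
\item they span an affine subspace of dimension $s_i-1$ within distance $1/R$ of $H_i$.
\end{itemize}
Then $\Pi(S_R)>0$, and $\Pi(S_R)\to0$ as $R\to\infty$.

Condition on $S_R$ and on the spanned subspaces. By the Blaschke--Petkantschin formula, the rescaled walkers $\xi_1,\dots,\xi_{s_i}$ of group $i$ have density proportional to
\[
\Delta(\xi)^{d-s_i+1}\exp\Big(-\sum_kf(R\xi_k)\Big)\prod_k\one_{\mathcal B_i}(\xi_k)
\]
on their subspace, where $\Delta$ is the volume of their convex hull. The subspace tends to $H_i$, and $R^{-p}f(R\,\cdot)\to f_p$ uniformly on $\mathcal B_i$.

Fix a neighborhood of $y_i$. There is $c>0$ such that, for large $R$, we have $\sum_kf(R\xi_k)\ge R^p(s_i+2c)$ whenever some $\xi_k$ is outside this neighborhood. If all $\xi_k$ lie in a suitable smaller neighborhood, the sum is at most $R^p(s_i+c)$. The integral of $\Delta^{d-s_i+1}$ over the latter configurations is bounded below, uniformly in the subspace. Hence, under $\Pi(\cdot\mid S_R)$, every rescaled walker of group $i$ converges in probability to $y_i$.

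\textbf{Escape.} A move within a group preserves the group's affine hull. For fixed $z$, its rescaled proposal converges in probability to $y_i$, so it stays in $S_R$ with probability tending to one.

For a move of a walker in group $i$ with a partner in group $j\ne i$, the rescaled proposal converges to $y_j+z(y_i-y_j)$. For all but finitely many $z$, we have $f_p>1$ at this point. The move then raises $f$ by an amount of order $R^p$, and its acceptance probability tends to zero.

By dominated convergence in $z$, $\cE(\one_{S_R})/\Pi(S_R)\to0$.\qed

\section{Discussion}
For the stretch move, the weight of the tails matters little and their shape matters a great deal. A convex measure with any positive tail index gives a spectral gap, already for $d+1$ walkers. A curved ridge or a non-convex quartic can destroy the gap for every ensemble size.

The proof uses no derivative of the target and no estimate on the empirical covariance. Collapse is measured by the barycentric coordinates of finitely many fixed points. Each type of bad simplex is removed by a map under which probability mass grows.

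Several limitations remain. The exponent $C_0$ is large, and we have not optimized it or the dependence on $\nu$. Geometric ergodicity is proved from almost every starting ensemble. We treat random and sequential scans, but not the parallel two-group update of \cite{emcee}. Finally, we do not know whether a large enough ensemble restores geometric ergodicity for a generic non-convex polynomial potential.

\appendix
\section{Supporting results}\label{app:cited}
We use the following published results.
\begin{enumerate}
\item \emph{Cheeger's inequality} \cite{LawS}. If a reversible kernel satisfies $\cE(\one_S)\ge h\,\Pi(S)$ whenever $\Pi(S)\le\frac12$, then $\cE(F)\ge\frac12h^2\Var_\Pi(F)$.
\item \emph{Gap and geometric ergodicity} \cite{RR,RT01}. A geometrically ergodic reversible kernel has $\Gap(P)>0$. The converse holds for $\Pi$-irreducible kernels.
\item \emph{Isoperimetry} \cite{CDV}. Let $d\ge2$, and let $\pi^{-1/(d-1)}$ be convex on a convex body $\Omega$. Every Borel partition of $\Omega$ satisfies
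\begin{equation}\label{eq:iso}
\pi(\Omega_2)\ge\frac{\operatorname{dist}(\Omega_0,\Omega_1)}{\operatorname{diam}\Omega}\min\{\pi(\Omega_0),\pi(\Omega_1)\}.
\end{equation}
The hypothesis holds under Assumption \ref{ass}, since $\alpha\ge d-1$. For $d=1$, apply the planar case to $\Omega\times[0,s]$ and let $s\to0$, which is allowed since $\alpha\ge1$.
\item \emph{The Efron--Stein inequality} \cite{ES}. For independent coordinates, $2\Var F\le\sum_k\E(F(X)-F(X^{(k)}))^2$.
\item \emph{The affine Blaschke--Petkantschin formula} \cite[Section 7.2]{SW}. Lebesgue measure on $s$-tuples in $\R^d$, $s\le d$, disintegrates over their affine hulls. On each hull it has density proportional to $\Delta^{d-s+1}$ with respect to the product of the Lebesgue measures of that hull.
\end{enumerate}

\section{Supporting proofs}
\subsection{The bottom of the spectrum}
\begin{lemma}\label{lem:bottom}
For every target and every pair $(k,j)$, we have $I+P_{kj}\succeq\gamma^2/48$.
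\end{lemma}
\begin{proof}
Write $S(t)=S_{kj}(t)$, and let $\acc_t(X)$ be the probability of accepting $S(t)X$. Then $2\langle F,(I+P_{kj})F\rangle\ge\gamma(I_1+4I_2)$, where
\[
I_1=\int\!\!\int_0^\gamma\acc_t(X)\big(F(X)+F(S(t)X)\big)^2\dd t\dd\Pi,\qquad I_2=\int\!\!\int_0^\gamma(1-\acc_t(X))F(X)^2\dd t\dd\Pi .
\]
Let $t_1,t_2$ be independent and uniform on $[0,\gamma/2]$, and define $t_3$ by $S(t_3)=S(t_2)S(t_1)$. Each $t_i$ has density at most $4/\gamma$ on $[0,\gamma]$. Put $X_1=S(t_1)X$ and $X_2=S(t_3)X$.

The event that $\acc_{t_1}(X)$ or $\acc_{t_3}(X)$ is below $\frac12$ contributes at most $16I_2/\gamma$ to $\|F\|^2$. On its complement, $\Pi(X)\dd X\le4\acc_{t_2}(X_1)\Pi(X_1)\dd X_1$. There we use
\[
4F(X)^2\le3\big[(F(X)+F(X_1))^2+(F(X_1)+F(X_2))^2+(F(X_2)+F(X))^2\big].
\]
The three squares integrate to at most $8I_1/\gamma$, $16I_1/\gamma$ and $8I_1/\gamma$. Hence $\|F\|^2\le24(I_1+4I_2)/\gamma$.
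\end{proof}

\subsection{Proofs of the corollaries}\label{app:cor}
\begin{proof}[Proof of Corollary \ref{cor:geo}]
For $N\le d+2$, replacing $\pi$ by $\tilde\pi$ multiplies variances by at most $\kappa^N$. By \eqref{eq:form}, it multiplies $\cE$ by at least $\kappa^{-N}$. Thus \eqref{eq:poincare} holds with $\kappa^{2(d+2)}Q$. The remainder of Section \ref{sssec:allN} applies to any target, which gives the gap.

It remains to check irreducibility. Take as state space the ensembles of positive density that affinely span $\R^d$. Stretch moves preserve this set. Move walker $k$ toward each of the others in turn, with parameters $t\in(0,\gamma)^{N-1}$. These moves have positive acceptance probability, because $\{\pi>0\}$ is convex. The final position is polynomial in $t$, and its derivative has rank $d$ at $t=0$, hence almost everywhere. Doing this for $k=1,\dots,N$ shows that $P^{N(N-1)}(X,\cdot)$ has a nonzero absolutely continuous part for every state $X$.

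Given a set of positive measure, the states from which it cannot be reached form an absorbing set. This set is null by the gap, and then empty by the previous paragraph. So the chain is irreducible, and therefore geometrically ergodic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rv}]
If $\nu=0$, then $\pi$ has no moment of positive order, and Proposition \ref{prop:moment} applies. If $\nu>0$, put $\nu'=\min(\nu/2,1)$ and $\psi=h^{-1/(d+\nu')}$. Then $\psi$ is regularly varying with index greater than one. By Karamata's theorem \cite{BGT}, it is within constant factors of the increasing convex function
\[
\tilde\psi(s)=1+\int_1^s\!\!\int_1^v\psi(u)u^{-2}\dd u\dd v .
\]
Apply Corollary \ref{cor:geo} with $\varphi(x)=\tilde\psi(1+|x|)$ and $\nu'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aldi}]
Use the usual $g$, fix $(k,j)$, and put $\partial_{kj}F=(x_k-x_j)\cdot\nabla_kF$. Then
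\[
F(X^z)-F(X)=\int_1^z(\partial_{kj}F)(X^y)\,\frac{\mathrm dy}y .
\]
The superlevel sets of $y\mapsto y^d\Pi(X^y)$ have the form $\{\varphi(x_j+y(x_k-x_j))\le cy^{d/\alpha}\}$. They are intervals, since $d/\alpha<1$. Hence, for $z\in[\frac12,2]$ and $y$ between $1$ and $z$,
\[
\min\{\Pi(X),z^{d-1}\Pi(X^z)\}\le2y^d\Pi(X^y).
\]
By Cauchy--Schwarz and a change of variables, the $(k,j)$ integral in \eqref{eq:form} is at most $2(\log2)^2\|\partial_{kj}F\|^2\le\|\partial_{kj}F\|^2$. Finally,
\[
\sum_j(x_k-x_j)(x_k-x_j)^\top=N\big(C(X)+(x_k-\bar x)(x_k-\bar x)^\top\big)\preceq N^2C(X).
\]
Thus $\cE(F)\le\int\sum_k\nabla_kF^\top C(X)\nabla_kF\dd\Pi$, and Theorem \ref{thm:main} with $\gamma=\frac12$ gives the claim.
\end{proof}

\subsection{Proof of Remark \ref{rem:sweep}}\label{app:sweep}
Comparisons between scans are known for other componentwise chains \cite{KJQ}; here a direct argument suffices. Let $P_k$ be the average of $P_{kj}$ over $j$, and let $\cE_k$ be its Dirichlet form. For mean-zero $F_0$, put $F_k=P_kF_{k-1}$ and $\sigma=\sum_k\cE_k(F_{k-1})$. Lemma \ref{lem:bottom} gives $I-P_k^2\succeq(\gamma^2/48)(I-P_k)$, so
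\[
\|F_0\|^2-\|F_N\|^2\ge\gamma^2\sigma/48 .
\]
Also $\|F_k-F_{k-1}\|^2\le2\cE_k(F_{k-1})$, whence $\|F_0-F_{k-1}\|^2\le2N\sigma$. Therefore
\[
N\Gap(P)\|F_0\|^2\le\sum_k\cE_k(F_0)\le2\sigma+4\sum_k\|F_0-F_{k-1}\|^2\le10N^2\sigma .
\]
Combining the two displays proves the remark.\qed

\end{document}
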